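# Strict Minimum Message Length and the Wallace–Freeman Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Strict Minimum Message Length (SMML) is a Bayesian point estimator defined by an intractable coding problem. Since 1987 it has been replaced in practice by the approximation of Wallace and Freeman (WF), whose existing derivations assume the behaviour of the optimal code. We determine the relationship between the two for regular i.i.d. models on a compact parameter space of any fixed dimension, with no assumption on the optimal code.

We first show that optimality alone makes SMML $\sqrt n$-consistent, uniformly in the parameter and up to the boundary. We then prove that the WF formula gives the expected SMML message length to within $o(1)$, provided its constant is taken to be Zador's entropy-constrained quantisation constant.

The two estimators are not asymptotically equivalent: averaged over the prior, SMML has twice the mean squared error of WF. Nevertheless, WF is the only penalised likelihood estimator that no smooth correction of order $1/n$ can bring closer to SMML in Kullback–Leibler divergence.

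## 1 Introduction

One way to choose a point estimate is to ask which hypothesis best compresses the data. In Minimum Message Length (MML) inference (Wallace, 2005), a sender first states a parameter value and then encodes the data as though that value were true. The estimator that minimises the expected length of this two-part message is Strict MML (Wallace and Boulton, 1975).

Computing SMML is NP-hard in general (Farr and Wallace, 2002). Applications rely instead on Wallace and Freeman (1987), who modelled the stated value as a precise estimate plus a rounding error, and postulated the first two moments of that error. For a prior $h$ and Fisher information $I_\theta$, this leads to maximising the likelihood multiplied by $h(\theta)/\sqrt{|I_\theta|}$, and to a formula for the message length.

The argument has been disputed. Grünwald et al. (1998) reworked it and arrived at two other multipliers, $h$ and $h\sqrt{|I_\theta|}$. The leading term of the message length, $\frac d2\log n$ for $d$ parameters and $n$ observations, is well understood (Barron and Cover, 1991; Chou et al., 1996), but it cannot separate these proposals.

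The closest work is that of Makalic and Schmidt. In (2026a) they obtain the WF length formula for codes whose cells are assumed to have bounded diameter in the $n$-sample Fisher metric and to attain an optimal quantisation constant. In (2026b) they prove $\sqrt n$-consistency of SMML, assuming that its estimates lie within $O_p(n^{-1/2})$ of the maximum likelihood estimate. They leave open the derivation of this localisation from global optimality, boundary effects included.

It is therefore natural to ask which parts of the Wallace–Freeman approximation follow from the definition of SMML. We answer this for regular problems.

### 1.1 Notation, assumptions and definitions

#### 1.1.1 Regular problems

A parameter $\boldsymbol\theta$ is drawn from a density $h$ on $\Theta\subset\mathbb R^d$. Given $\boldsymbol\theta=\theta$, the observations $x=(x_1,\dots,x_n)$ are independent, with density $p_\theta$ relative to a measure $\mu$. We write $\mathbf P,\mathbf E$ for the joint law and $\mathbf P_\theta,\mathbf E_\theta$ for the conditional one, and set
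$$\ell_\theta(y)=\log p_\theta(y),\qquad L(\theta)=\sum_{i=1}^n\ell_\theta(x_i),\qquad p_\theta(x)=e^{L(\theta)},\qquad r(x)=\int_\Theta p_\theta(x)h(\theta)\,d\theta .$$

We call the problem *regular* if the following hold.

1. $\Theta$ is compact and convex with nonempty interior, and $h$ is positive and $C^1$ on $\Theta$.
2. The densities $p_\theta$ are positive and defined for $\theta$ in a bounded convex open set $\Theta'\supset\Theta$. On $\Theta'$, the map $\theta\mapsto\ell_\theta(y)$ is $C^4$. Its derivatives of orders 1 to 4 are bounded by a function $G(y)\ge1$ such that $\int G^k\sup_{\theta\in\Theta'}p_\theta\,d\mu<\infty$ for all $k$.
3. Distinct points of $\Theta$ give distinct distributions, and the Fisher information $I_\theta$ of one observation is positive definite on $\Theta$.

Regularity is assumed throughout. It allows discrete and continuous data. Examples are minimal exponential families, their smoothly embedded curved subfamilies, and the Cauchy location-scale family, each restricted to a compact convex set of interior parameters.

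We write $|A|$ for a determinant, $\|u\|_A^2=u^TAu$, and
$$K(\theta,\theta')=\mathbf E_\theta[\ell_\theta-\ell_{\theta'}]$$
for the Kullback–Leibler divergence. Condition 2 permits differentiation under the integral sign, so $I$ and $K$ are $C^3$. The letters $c,C$ denote positive constants that may change between lines but never depend on $n$, $x$ or $\theta$.

#### 1.1.2 Point estimators

A *codebook* is a finite or countable family of pairs $(\theta_j,q_j)$ with $\theta_j\in\Theta$, $q_j>0$ and $\sum_jq_j\le1$. It encodes $x$ in $-\log m(x)$ nats, where
$$m(x)=\max_j\,q_j\,p_{\theta_j}(x).$$
Its *cost* is $\mathbf E\log(r(x)/m(x))$. This is the expected message length less that of the ideal one-part code, and it makes sense for continuous data too.

A codebook of least cost exists (Theorem 4.1). For each $n$, fix any one, and let $J=J(x)$ be the first index attaining the maximum. Define
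$$\theta^*(x)=\theta_J,\qquad \Lambda_{\rm SMML}(x)=-\log m(x),\qquad w_j=n^{d/2}q_j .$$
The estimator $\theta^*$ is *SMML*.

A *penalty* is a positive $C^1$ function $g$ on $\Theta$. Its *penalised likelihood estimator* $\hat\theta_g$ is a measurable maximiser of $g(\theta)p_\theta(x)$ over $\Theta$. The *Wallace–Freeman estimator* $\hat\theta_{\rm WF}$ uses the penalty $g_{\rm WF}=h/\sqrt{|I|}$.

#### 1.1.3 The quantisation constant

Partition $[0,1]^d$ into finitely many measurable cells $C_j$ of volumes $\nu_j>0$, and choose points $z_j\in\mathbb R^d$. Put
$$D=\sum_j\int_{C_j}\|u-z_j\|^2du,\qquad H=-\sum_j\nu_j\log\nu_j .$$
Taking the infimum over all such choices, define
$$\kappa_d=\inf\frac{D\,e^{2H/d}}{d},\qquad \lambda_d=\frac d2(1+\log\kappa_d).$$
This $\kappa_d$ is Zador's entropy-constrained constant, normalised per dimension (Zador, 1982; Gray et al., 2002).

Among sets of a given volume, balls have the least second moment. Jensen's inequality then gives the first bound below, and the one-cell partition gives the second:
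$$\frac{\Gamma(1+d/2)^{2/d}}{(d+2)\pi}\le\kappa_d\le\frac1{12}.$$
In particular, $\kappa_d>0$ and $\kappa_1=1/12$.

The *WF message length* is
$$\Lambda_{\rm WF}(x)=\Big[-L(\theta)-\log h(\theta)+\tfrac12\log|nI_\theta|\Big]_{\theta=\hat\theta_{\rm WF}(x)}+\lambda_d .$$
The MML literature usually writes the best lattice quantiser constant in place of $\kappa_d$. The two agree for $d=1$. We do not assume that they agree otherwise.

### 1.2 The plan, and an overview of the results

The paper has two parts.

Section 2 proves bounds valid for every sample size and every sample. An optimal codebook cannot be improved by inserting a new point. This alone forces its weights to be $O(n^{-d/2})$ and its estimates to be $\sqrt n$-consistent (Theorem 2.4).

Section 3 finds the exact asymptotics.

- Theorem 3.1 shows that $\mathbf E[\Lambda_{\rm SMML}-\Lambda_{\rm WF}]\to0$.
- Theorem 3.6 derives the moments of the rounding error $\theta^*-\hat\theta_g$. It follows that SMML has twice the efficient mean squared error.
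- Theorem 3.8 proceeds one order further, and singles out $g_{\rm WF}$ among all penalties.

These results share one device. We bound the performance of the SMML codebook from below under *every* locally quadratic loss, by an expression involving only the determinant of the loss's Hessian. For the Fisher information the bound is attained. Varying the loss around this point of equality reveals the moments of the rounding error, although the shapes of the cells remain unknown.

Section 4 proves that optimal codebooks exist, and shows that the direction of the divergence in Theorem 3.8 matters. Section 5 concludes.

## 2 Where SMML places its estimates

### 2.1 Background

We begin with standard likelihood estimates, in the form we need. Fix a penalty $g$, write $\hat\theta=\hat\theta_g$, and put
$$W=W_n(\theta,x)=1+n^{-1/2}\max_{1\le a\le3}\ \sup_{\theta'\in\Theta}\big\|\nabla^aL(\theta')-\mathbf E_\theta\nabla^aL(\theta')\big\|,$$
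$$S_n=\sqrt n(\hat\theta-\theta),\qquad B_n=n^{-1/2}\big(\nabla^2L(\hat\theta)+nI_{\hat\theta}\big).$$
Under $\mathbf E$, functions of $(\theta,x)$ such as these are evaluated at $\theta=\boldsymbol\theta$.

**Definition 2.1.** A sequence of vectors or matrices $V_n(\theta,x)$ is *asymptotically linear* if $\|V_n\|\le CW$ and, at every interior $\theta$,
$$V_n-n^{-1/2}\sum_{i=1}^n v(\theta,x_i)\to0\quad\text{in }\mathbf P_\theta\text{-probability},$$
for some $v$ that is continuous in $\theta$ and satisfies $\|v\|\le CG$ and $\mathbf E_\theta v=0$.

At each interior $\theta$, such a sequence converges in law to $N(0,\Sigma(\theta))$, with $\Sigma$ continuous on $\Theta$. The class is closed under sums and under multiplication by continuous matrix functions of $\theta$.

**Lemma 2.2.**

1. *For every $k$, $\sup_{n,\theta}\mathbf E_\theta W^k<\infty$.*
2. *For all $x$ and all $\theta,\theta'\in\Theta$, with $t=\sqrt n\|\theta'-\theta\|$,*
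$$-Ct^2-CW^2\le L(\theta')-L(\theta)\le-ct^2+CW^2. \tag{2.1}$$
3. *The quantities $\|S_n\|$, $\|B_n\|$, $n^{-1/2}\|\nabla L(\hat\theta)\|$ and $n^{-1}\sup_\Theta\|\nabla^3L\|$ are at most $CW$.*
4. *$S_n$ and $B_n$ are asymptotically linear, and $S_n$ has limit law $N(0,I_\theta^{-1})$. For every interior $\theta$ and every $\rho>0$, in $\mathbf P_\theta$-probability,*
$$\sup_{\|u\|\le\rho}\Big|L(\hat\theta)-L(\hat\theta+u/\sqrt n)-\tfrac12\|u\|^2_{I_\theta}\Big|\to0. \tag{2.2}$$

*Proof.* By the Marcinkiewicz–Zygmund inequality, the centred derivatives of $L$ of orders 1 to 4, divided by $\sqrt n$, have $k$th moments bounded uniformly in $n,\theta,\theta'$. Integrate over $\theta'$ and use the Sobolev embedding $W^{1,k}(\Theta)\subset C(\Theta)$ for $k>d$. This gives part 1.

The difference $L(\theta')-L(\theta)$ lies within $Wt$ of $-nK(\theta,\theta')$. Condition 3 and compactness give
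$$c\|\theta-\theta'\|^2\le K(\theta,\theta')\le C\|\theta-\theta'\|^2,$$
and part 2 follows.

Since $L(\hat\theta)-L(\theta)\ge-C$, (2.1) gives $\|S_n\|\le CW$. The other bounds in part 3 follow by comparing each derivative of $L$ with its expectation, using $\mathbf E_\theta\nabla\ell_\theta=0$ and $\mathbf E_\theta\nabla^2\ell_\theta=-I_\theta$.

Let $\theta$ be interior. With probability tending to one, $\hat\theta$ is interior as well, and then $\nabla L(\hat\theta)=-\nabla\log g(\hat\theta)$, which is bounded. Also, $n^{-1}\nabla^2L\to-I_\theta$ in probability, uniformly on shrinking neighbourhoods of $\theta$. Taylor's theorem now gives (2.2) and
$$S_n=n^{-1/2}I_\theta^{-1}\nabla L(\theta)+o_p(1).$$
A further expansion gives
$$B_n=n^{-1/2}\sum_i\big(\nabla^2\ell_\theta(x_i)+I_\theta\big)+\big(\mathbf E_\theta\nabla^3\ell_\theta+\nabla I_\theta\big)[S_n]+o_p(1),$$
which completes part 4. ∎

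We write $X_n\approx Y_n$ when $|X_n-Y_n|\le CW^k$ for some $k$, and $X_n-Y_n\to0$ in $\mathbf P_\theta$-probability at each interior $\theta$. By part 1 and dominated convergence, this implies $\mathbf E|X_n-Y_n|\to0$.

Two geometric facts will also be used. By convexity, a ball of radius $n^{-1/2}$ centred in $\Theta$ meets $\Theta$ in volume at least $cn^{-d/2}$. Next, let $N_n$ be a maximal $n^{-1/2}$-separated subset of $\Theta$. Every point of $\Theta$ is within $n^{-1/2}$ of $N_n$, and any ball of radius $t/\sqrt n$ contains at most $C(1+t)^d$ points of $N_n$.

### 2.2 Optimality conditions

The first two conditions below are the familiar ones for SMML (Wallace, 2005). The third drives the localisation.

**Lemma 2.3.** *An optimal codebook has the following properties.*

1. *$q_j=\mathbf P(J=j)$ for every $j$.*
2. *$\mathbf E[\nabla L(\theta_j)\mathbf 1_{J=j}]=0$ whenever $\theta_j$ is interior.*
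3. *For every $b\in\Theta$ and $s>0$,*
$$\mathbf P\big(s\,p_b(x)\ge e\,m(x)\big)\le s. \tag{2.3}$$

*Proof.* Since $|L(\theta)-\log r(x)|\le C\sum_iG(x_i)$ for all $\theta$, the cost is a sum of two finite terms:
$$\mathbf E[-\log q_J]+\mathbf E[\log r(x)-L(\theta_J)].$$
If we alter the codebook but keep the old map $J$, this expression bounds the new cost from above. Gibbs' inequality for the first term gives part 1. Differentiating the second in $\theta_j$ gives part 2.

For part 3, add the pair $(b,s)$ and divide all weights by $1+s$. The cost changes by
$$\log(1+s)-\mathbf E\log^+\frac{s\,p_b(x)}{m(x)},$$
which must be nonnegative. Markov's inequality and $\log(1+s)\le s$ give (2.3). ∎

### 2.3 Localisation

**Theorem 2.4.** *There are constants $c,C$ such that, for every $n$, every optimal codebook satisfies the following.*

1. *$w_j\le C$ for all $j$.*
2. *For each $b\in\Theta$ there is a $j$ with $\sqrt n\|\theta_j-b\|\le C$ and $w_j\ge c$.*
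3. *For every $x$ and every $\theta\in\Theta$,*
$$\sqrt n\|\theta^*(x)-\theta\|\le CW_n(\theta,x),\qquad|\log w_J|\le CW_n(\theta,x)^2 .$$

*Consequently, $\sup_n\sup_{\theta\in\Theta}\mathbf E_\theta\big[(\sqrt n\|\theta^*-\theta\|)^k\big]<\infty$ for every $k$.*

*Proof.* Let $\|\theta-b\|\le n^{-1/2}$ and $t_b=\sqrt n\|b-\theta_j\|$. Applying (2.1) to $b$ and to $\theta_j$ gives constants $a,C_1>0$ with
$$L(b)-L(\theta_j)\ge2a\,t_b^2-C_1W^2. \tag{2.4}$$

*Part 1.* Fix $j$. For $b\in N_n$, let
$$E_b=\{J=j,\ \|\boldsymbol\theta-b\|\le n^{-1/2}\}.$$
These events cover $\{J=j\}$, and each has probability at most $Cn^{-d/2}$. For large $t_b$ we need a better bound, so we split $E_b$ in two.

By Lemma 2.2(1), the part on which $C_1W^2>at_b^2$ has probability at most $Cn^{-d/2}(1+t_b)^{-d-1}$.

On the remaining part, (2.4) gives $p_b(x)\ge e^{at_b^2}p_{\theta_j}(x)$, while $m(x)=q_jp_{\theta_j}(x)$. Hence $s\,p_b(x)\ge e\,m(x)$ for $s=q_je^{1-at_b^2}$. By (2.3), this part has probability at most $s$.

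Use the crude bound when $t_b\le\tau$ and the refined one when $t_b>\tau$. Since $q_j=\mathbf P(J=j)$,
$$w_j\le C(1+\tau)^d+C\sum_{b\in N_n}(1+t_b)^{-d-1}+w_j\sum_{b:\,t_b>\tau}e^{1-at_b^2}.$$
By the counting bound for $N_n$, the first sum is bounded, and the second is at most $1/2$ for a large enough constant $\tau$. Thus $w_j\le C$.

*Part 2.* Choose a constant $W_0$ such that $\mathbf P_\theta(W\le W_0)\ge1/2$ for all $n$ and $\theta$. The event
$$\{\|\boldsymbol\theta-b\|\le n^{-1/2},\ W\le W_0\}$$
has probability at least $2c_0n^{-d/2}$ for some constant $c_0>0$. Apply (2.3) with $s=c_0n^{-d/2}$. The event must then contain a pair $(\theta,x)$ with $e\,m(x)>s\,p_b(x)$.

For $j=J(x)$, this says $\log w_j\ge L(b)-L(\theta_j)-C$. By (2.4), $\log w_j\ge2at_b^2-C$. So $w_j\ge c$, and part 1 gives $t_b\le C$.

*Part 3.* Encode $x$ using the point that part 2 supplies for $b=\theta$. By (2.1),
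$$\log\big(n^{d/2}m(x)\big)\ge L(\theta)-CW^2 .$$
The left side equals $\log w_J+L(\theta^*)$, so a second use of (2.1) gives
$$c\,n\|\theta^*-\theta\|^2-\log w_J\le CW^2 .$$
Both claims now follow from part 1. The moment bound follows from Lemma 2.2(1). ∎

### 2.4 Discussion

We draw three conclusions from Theorem 2.4.

1. SMML is defined by an average over the prior, yet it is $\sqrt n$-consistent at every parameter value, including those on the boundary.
2. With Lemma 2.2(3), we get $\sqrt n\|\theta^*-\hat\theta_g\|\le CW$. This supplies, from optimality alone, the localisation behind the consistency theorem of Makalic and Schmidt (2026b). Their hypothesis is worded conditionally on each cell. Our bound is uniform in the true parameter, which is what consistency requires.
3. In an exponential family, $W_n(\theta,x)=1$ when the average sufficient statistic equals its mean under $\theta$. For every sample matched in this way by some $\theta\in\Theta$, SMML therefore lies within $C/\sqrt n$ of maximum likelihood.

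## 3 The Wallace–Freeman approximation

For the fixed penalty $g$, call
$$U_n=\sqrt n(\theta^*-\hat\theta)$$
the *rounding error*. We have just seen that $\|U_n\|\le CW$.

### 3.1 The message length

**Theorem 3.1.** *In every regular problem,*
$$\mathbf E[\Lambda_{\rm SMML}-\Lambda_{\rm WF}]\to0 .$$

The proof takes three lemmas. The first is a form of the Lagrangian description of Zador's constant due to Gray et al. (2002).

**Lemma 3.2.** *Let $\mathcal Q\subset\mathbb R^d$ be a cube of side $R$. For any finite or countable family of points $z_j$ with summable weights $\omega_j>0$,*
$$\int_{\mathcal Q}\min_j\big\{\tfrac12\|u-z_j\|^2-\log\omega_j\big\}\,du+\sum_j\omega_j\ \ge\ (1+\lambda_d)R^d .$$

*Proof.* By monotone convergence we may take the family to be finite. Partition $\mathcal Q$ according to the minimising index, and discard cells of volume zero. For a cell of volume $\nu$ and weight $\omega$,
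$$\omega-\nu\log\omega\ge\nu-\nu\log\nu .$$
Let $D$ and $H$ belong to this partition after it is rescaled to the unit cube. The left side of the claim is then at least
$$R^d\big(1+\tfrac12R^2D+H-d\log R\big).$$
As a function of $R$, the bracket is least at $R^2=d/D$. Its value there is $1+\frac d2+H+\frac d2\log(D/d)\ge1+\lambda_d$. ∎

For a continuous field $A$ of positive definite matrices on $\Theta$, define
$$\Phi(A)=\lambda_d+\int_\Theta h(\theta)\log\frac{\sqrt{|A(\theta)|}}{h(\theta)}\,d\theta .$$
The determinant plays the same role here as in high-resolution quantisation with locally quadratic distortion (Linder et al., 1999).

We reduce to constant $A$ as follows. Let $\Sigma$ be a continuous positive semidefinite field, and let $\eta>0$. Vitali's covering theorem gives finitely many disjoint closed parallelepipeds $P_k$ in the interior of $\Theta$, and values $A_k,\Sigma_k,h_k$ of $A,\Sigma,h$ at their centres, such that:

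- each $A_k^{1/2}P_k$ is a cube;
- on $P_k$, the functions $A,\Sigma^{1/2},h$ are within $\eta$ of $A_k,\Sigma_k^{1/2},h_k$;
- the uncovered part of $\Theta$ has volume at most $\eta$.

We call this an *$\eta$-tiling*. With $\pi_k=h_k\operatorname{vol}(P_k)$, it satisfies
$$\sum_k\pi_k=1+O(\eta),\qquad\sum_k\pi_k\Big(\lambda_d+\log\frac{\sqrt{|A_k|}}{h_k}\Big)=\Phi(A)+O(\eta). \tag{3.1}$$

**Lemma 3.3.** *For every continuous positive definite field $A$ and every asymptotically linear sequence $V_n$ in $\mathbb R^d$,*
$$\liminf_{n\to\infty}\mathbf E\Big[\tfrac12\|U_n+V_n\|^2_{A(\boldsymbol\theta)}-\log w_J\Big]\ge\Phi(A).$$

*Proof.* For $\theta\in\Theta$, $s\in\mathbb R^d$ and a matrix $F$ in the compact set $A(\Theta)$, let
$$\psi_n(\theta,s,F)=\min_j\Big\{\tfrac12\big\|\sqrt n(\theta_j-\theta)-s\big\|_F^2-\log w_j\Big\}.$$
Taking $j=J$ shows that the expression inside the expectation is at least $\psi_n(\boldsymbol\theta,S_n-V_n,A(\boldsymbol\theta))$.

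Parts 1 and 2 of Theorem 2.4 give $-C\le\psi_n\le C(1+\|s\|^2)$. Using part 1 again, every minimising index satisfies
$$\sqrt n\|\theta_j-\theta\|\le C(1+\|s\|). \tag{3.2}$$
Hence
$$|\psi_n(\theta,s,F)-\psi_n(\theta,s',F')|\le C(1+\|s\|+\|s'\|)^2\big(\|s-s'\|+\|F-F'\|\big). \tag{3.3}$$

At each interior $\theta$, the sequence $S_n-V_n$ converges in law to $\Sigma(\theta)^{1/2}Z$, where $Z$ is standard normal and $\Sigma$ is continuous. Its moments are uniformly bounded. Skorokhod's representation and (3.3) therefore give
$$\mathbf E_\theta\,\psi_n(\theta,S_n-V_n,A(\theta))-\mathbf E_Z\,\psi_n(\theta,\Sigma(\theta)^{1/2}Z,A(\theta))\to0,$$
and this difference is bounded uniformly in $n$ and $\theta$.

Integrate against $h$, take an $\eta$-tiling, and use (3.3) on each tile. The expectation in the lemma is at least
$$\mathbf E_Z\sum_kh_k\int_{P_k}\psi_n(\theta,\Sigma_k^{1/2}Z,A_k)\,d\theta-C\eta-o(1). \tag{3.4}$$

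Choose pairwise disjoint open neighbourhoods $P_k'$ of the tiles. Fix a value of $Z$, and let $s_k=\Sigma_k^{1/2}Z$. By (3.2), for large $n$ only points $\theta_j\in P_k'$ affect the $k$th integral. Apply Lemma 3.2 to those points, with
$$u=\sqrt nA_k^{1/2}\theta,\qquad z_j=A_k^{1/2}(\sqrt n\,\theta_j-s_k),\qquad\omega_j=\frac{w_j\sqrt{|A_k|}}{h_k}.$$
The Jacobian of this change of variables is $n^{d/2}\sqrt{|A_k|}$, so
$$h_k\int_{P_k}\psi_n(\theta,s_k,A_k)\,d\theta\ \ge\ \pi_k\Big(1+\lambda_d+\log\frac{\sqrt{|A_k|}}{h_k}\Big)-\sum_{j:\,\theta_j\in P'_k}q_j .$$

Summed over $k$, the last terms total at most 1. By (3.1), the sum in (3.4) thus has lower limit at least $\Phi(A)-C\eta$ for each value of $Z$. It is also bounded below, so Fatou's lemma applies. Let $\eta\to0$. ∎

**Lemma 3.4.** *The bound of Lemma 3.3 is attained at $A=I$, $V_n=0$. More precisely, let*
$$Y_n=\Lambda_{\rm SMML}+L(\hat\theta)-\tfrac d2\log n .$$
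*Then*
$$Y_n\approx\tfrac12\|U_n\|^2_{I_\theta}-\log w_J\qquad\text{and}\qquad\mathbf EY_n\to\Phi(I).$$

*Proof.* We have $Y_n=L(\hat\theta)-L(\theta^*)-\log w_J$, so the first claim follows from (2.1), (2.2) and Theorem 2.4. Lemma 3.3 then gives $\liminf\mathbf EY_n\ge\Phi(I)$.

Let $Y'_n$ be the corresponding quantity for any other codebook. By optimality, $\mathbf EY_n\le\mathbf EY_n'$, so it remains to construct good competitors.

Fix $\varepsilon>0$. Choose a partition of the unit cube with $\frac d2+H+\frac d2\log(D/d)\le\lambda_d+\varepsilon$. Dilate it by $\sqrt{d/D}$ and repeat it periodically. Give each resulting point $z$ a weight $\omega_z$ equal to the volume of its cell. The weights have mean density one, and
$$\psi(u)=\min_z\big\{\tfrac12\|u-z\|^2-\log\omega_z\big\}$$
is periodic with mean at most $\lambda_d+\varepsilon$. The minimising $z$ lies within a bounded distance of $u$, so $\psi$ is Lipschitz. Constants below may depend on $\varepsilon$.

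Take an $\eta$-tiling for $A=I$ and $\Sigma=I^{-1}$, with $\eta$ small. Build a codebook from two kinds of points:

- for each $k$, the points $A_k^{-1/2}z/\sqrt n$ that lie in $P_k$, with weights $\omega_zh_k/(n^{d/2}\sqrt{|A_k|})$;
- the points of $N_n$, with equal weights totalling $\eta$.

The total weight tends to $\sum_k\pi_k+\eta=1+O(\eta)$. Divide all weights by their total. By (2.1), the points of $N_n$ ensure that for large $n$,
$$Y'_n\le\log(1/\eta)+CW^2. \tag{3.5}$$

Let $\theta$ be interior to $P_k$, and put $\hat u=\sqrt nA_k^{1/2}\hat\theta$. With $\mathbf P_\theta$-probability tending to one, the minimiser in $\psi(\hat u)$ corresponds to a point of our codebook. By (2.2) and $\|I_\theta-A_k\|\le\eta$,
$$Y_n'\le\psi(\hat u)+\log\frac{\sqrt{|A_k|}}{h_k}+C\eta+o_p(1).$$
The bound (3.5) lets us take expectations in this inequality.

Now $\hat u=\sqrt nA_k^{1/2}\theta+A_k^{1/2}S_n$. As in Lemma 3.3, replace $S_n$ by $I_\theta^{-1/2}Z$, and then $I_\theta$ and $h$ by their values at the centre of the tile. This gives
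$$\mathbf E\big[\psi(\hat u)\mathbf 1_{\boldsymbol\theta\in P_k}\big]\le h_k\,\mathbf E_Z\int_{P_k}\psi\big(\sqrt nA_k^{1/2}\theta+Z\big)\,d\theta+C\eta\operatorname{vol}(P_k)+o(1).$$
By periodicity, the first term tends to $\pi_k$ times the mean of $\psi$.

Sum over $k$, use (3.5) off the tiles, and apply (3.1). We obtain
$$\limsup\mathbf EY'_n\le\Phi(I)+\varepsilon+C\eta\big(1+\log(1/\eta)\big).$$
Let $\eta\to0$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 3.1.* Take $g=g_{\rm WF}$. Then
$$\Lambda_{\rm SMML}-\Lambda_{\rm WF}=Y_n-\lambda_d+\log g_{\rm WF}(\hat\theta).$$
We have $\log g_{\rm WF}(\hat\theta)\approx\log g_{\rm WF}(\theta)$ and $\mathbf E\log g_{\rm WF}(\boldsymbol\theta)=\lambda_d-\Phi(I)$. Lemma 3.4 finishes the proof. ∎

**Corollary 3.5.** *The cost of SMML converges to $\frac d2\log(2\pi e\kappa_d)$, whatever the regular model and prior. For one parameter the limit is $\frac12\log(\pi e/6)$, about $0.176$ nats.*

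*Proof.* We use Laplace's method, as in Clarke and Barron (1990). Write
$$\frac{n^{d/2}r(x)}{p_{\hat\theta}(x)}=\int_{\sqrt n(\Theta-\hat\theta)}h(\hat\theta+u/\sqrt n)\,e^{L(\hat\theta+u/\sqrt n)-L(\hat\theta)}\,du .$$
By Lemma 2.2, the integrand is at most $\exp(CW^2-c\|u\|^2)$, and is at least $\exp(-CW^2)$ for $\|u\|\le1$. Together with (2.2), these bounds give
$$\log\frac{n^{d/2}r(x)}{p_{\hat\theta}(x)}\approx\frac d2\log2\pi+\log g_{\rm WF}(\theta).$$
Hence $\Lambda_{\rm WF}+\log r\approx\lambda_d+\frac d2\log2\pi$, and Theorem 3.1 applies. ∎

### 3.2 The rounding error

We now derive the moments that Wallace and Freeman postulated. Varying a quadratic form to show that an optimal quantiser has isotropic error is an idea used for lattices by Zamir and Feder (1996). Lemma 3.3 makes it available for SMML.

**Theorem 3.6.** *For every continuous matrix field $Q$ on $\Theta$ and every asymptotically linear sequence $V_n$ in $\mathbb R^d$,*
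$$\mathbf E\big[U_n^TQ(\boldsymbol\theta)U_n\big]\to\mathbf E\operatorname{tr}\big(Q(\boldsymbol\theta)I_{\boldsymbol\theta}^{-1}\big),\qquad\mathbf E[U_n\cdot V_n]\to0 .$$

*Proof.* We may take $Q$ symmetric. For small $t$ of either sign, apply Lemma 3.3 with $A=I+tQ$ and no shift. Subtracting the limit in Lemma 3.4 gives
$$\liminf\ \frac t2\,\mathbf E[U_n^TQU_n]\ \ge\ \Phi(I+tQ)-\Phi(I)=\frac t2\,\mathbf E\operatorname{tr}(QI^{-1})+O(t^2).$$
Divide by $t$, and let $t\to0$ from each side.

Next apply Lemma 3.3 with $A=I$ and the shift $tI_\theta^{-1}V_n$. The same subtraction gives
$$\liminf\ t\,\mathbf E[U_n\cdot V_n]\ge-Ct^2 .$$
Again divide by $t$ and let $t\to0$ from each side. ∎

Taking $Q=I$ shows that the two parts of the message also follow the WF prediction separately. Rounding lengthens the second part by $d/2+o(1)$ nats on average, and the first part has expected length
$$\mathbf E\log\frac{\sqrt{|nI_{\boldsymbol\theta}|}}{h(\boldsymbol\theta)}+\frac d2\log\kappa_d+o(1).$$

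**Corollary 3.7.** *For every penalty $g$ and every continuous matrix field $Q$,*
$$n\,\mathbf E\big[(\hat\theta_g-\boldsymbol\theta)^TQ(\boldsymbol\theta)(\hat\theta_g-\boldsymbol\theta)\big]\to\mathbf E\operatorname{tr}(QI^{-1}),$$
$$n\,\mathbf E\big[(\theta^*-\boldsymbol\theta)^TQ(\boldsymbol\theta)(\theta^*-\boldsymbol\theta)\big]\to2\,\mathbf E\operatorname{tr}(QI^{-1}).$$

*Proof.* The first limit follows from Lemma 2.2. For the second, write $\sqrt n(\theta^*-\theta)=S_n+U_n$, and apply Theorem 3.6 with $V_n=(Q+Q^T)S_n$. ∎

A single draw from the posterior also has twice the efficient variance. The corollary thus confirms, for second moments in fixed dimension, Wallace's (1996) picture of SMML as resembling such a draw.

### 3.3 The estimator

At scale $n^{-1/2}$, all penalised likelihood estimators are equally far from SMML. They differ from one another only at scale $1/n$, so any case for $g_{\rm WF}$ must be made at that scale.

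We measure how well an estimator $\tilde\theta$ stands in for SMML by
$$\Delta_n(\tilde\theta)=\mathbf E\,K\big(\tilde\theta(x),\theta^*(x)\big).$$
This is the expected extra length per observation when data from the precise value $\tilde\theta$ are encoded using the stated value $\theta^*$. It does not depend on the parameterisation.

**Theorem 3.8.** *Let $g$ be a penalty, and let $\varphi$ be a $C^1$ vector field with compact support in the interior of $\Theta$. Then*
$$n^2\Big[\Delta_n\Big(\hat\theta_g+\frac{\varphi(\hat\theta_g)}n\Big)-\Delta_n(\hat\theta_g)\Big]\ \to\ \int_\Theta\Big(\varphi\cdot\nabla\log\frac g{g_{\rm WF}}+\frac12\|\varphi\|^2_{I_\theta}\Big)h\,d\theta. \tag{3.6}$$

*Proof.* Write $U=U_n$. Subscripts $a,b,c$ on $\ell$ denote partial derivatives, repeated indices are summed, and $I^{bc}$ are the entries of $I_\theta^{-1}$. Functions shown without an argument are evaluated at $\theta$. Put
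$$M_{abc}=\mathbf E_\theta\ell_{abc},\qquad\Gamma_{bc,a}=\mathbf E_\theta[\ell_{bc}\ell_a].$$
Differentiating $\mathbf E_\theta\ell_{bc}=-I_{bc}$ gives $M_{abc}+\Gamma_{bc,a}=-\partial_aI_{bc}$. Therefore
$$(M_{abc}+\Gamma_{bc,a})I^{bc}=-\partial_a\log|I|. \tag{3.7}$$

*Step 1: the mean of the rounding error.* Multiply the identity in Lemma 2.3(2) by $\varphi(\theta_j)$ and sum over $j$. Boundary points contribute nothing, because $\varphi$ vanishes there. This gives the exact identity
$$\mathbf E\big[\varphi(\theta^*)\cdot\nabla L(\theta^*)\big]=0. \tag{3.8}$$

Taylor's formula about $\hat\theta$ reads
$$\nabla L(\theta^*)=\nabla L(\hat\theta)-\sqrt n\,I_{\hat\theta}U+B_nU+R_n,$$
where
$$R_n=\frac1n\int_0^1(1-s)\,\nabla^3L\Big(\hat\theta+\frac{sU}{\sqrt n}\Big)[U,U]\,ds .$$
We pair each of the four terms with $\varphi(\theta^*)$.

If $\hat\theta$ is interior, then $\nabla L(\hat\theta)=-\nabla\log g(\hat\theta)$. If it is not, then $\varphi(\hat\theta)=0$, so $\|\varphi(\theta^*)\|\le C\|U\|/\sqrt n$, and Lemma 2.2(3) gives $|\varphi(\theta^*)\cdot\nabla L(\hat\theta)|\le CW^2$. At an interior $\theta$, the second case has probability tending to zero. Thus
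$$\varphi(\theta^*)\cdot\nabla L(\hat\theta)\approx-\varphi\cdot\nabla\log g .$$
For the other three terms, Lemma 2.2 and $\|U\|\le CW$ give
$$\begin{aligned}
\sqrt n\,\varphi(\theta^*)\cdot I_{\hat\theta}U&\approx\sqrt n\,\varphi(\hat\theta)\cdot I_{\hat\theta}U+(\partial_b\varphi_a)I_{ac}U_bU_c,\\
\varphi(\theta^*)\cdot B_nU&\approx(B_n\varphi)\cdot U,\\
\varphi(\theta^*)\cdot R_n&\approx\tfrac12\varphi_aM_{abc}U_bU_c .
\end{aligned}$$

Substitute these into (3.8) and apply Theorem 3.6. The term containing $B_n$ vanishes in the limit, because $B_n\varphi$ is asymptotically linear. In the quadratic terms, $U_bU_c$ is replaced by $I^{bc}$. We obtain
$$\sqrt n\,\mathbf E\big[\varphi(\hat\theta)\cdot I_{\hat\theta}U\big]\to\mathbf E\Big[-\varphi\cdot\nabla\log g-\operatorname{div}\varphi+\tfrac12\varphi_aM_{abc}I^{bc}\Big]. \tag{3.9}$$

*Step 2: the divergence.* Uniformly in $\theta,\theta'\in\Theta$, with $\delta=\theta'-\theta$,
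$$\frac{\partial K(\theta,\theta')}{\partial\theta_a}=\mathbf E_\theta[\ell_a(\ell_\theta-\ell_{\theta'})]=-I_{ab}\delta_b-\tfrac12\Gamma_{bc,a}\delta_b\delta_c+O(\|\delta\|^3). \tag{3.10}$$
The Hessian of $K$ in its first argument is continuous and equals $I_\theta$ on the diagonal. For large $n$ the corrected estimate lies in $\Theta$, and so
$$n^2\Big[K\Big(\hat\theta+\frac{\varphi(\hat\theta)}n,\theta^*\Big)-K(\hat\theta,\theta^*)\Big]\approx-\sqrt n\,\varphi(\hat\theta)\cdot I_{\hat\theta}U-\tfrac12\varphi_a\Gamma_{bc,a}U_bU_c+\tfrac12\|\varphi\|_I^2 .$$

By (3.9), Theorem 3.6 and (3.7), the expectation of the right side tends to
$$\mathbf E\Big[\varphi\cdot\nabla\log g+\operatorname{div}\varphi+\tfrac12\varphi\cdot\nabla\log|I|+\tfrac12\|\varphi\|_I^2\Big].$$
Integration by parts gives $\mathbf E\operatorname{div}\varphi=-\mathbf E[\varphi\cdot\nabla\log h]$, and (3.6) follows. ∎

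Call a penalty *unimprovable* if the limit (3.6) is nonnegative for every $\varphi$.

**Corollary 3.9.** *A penalty is unimprovable if and only if it is a constant multiple of $h/\sqrt{|I|}$.*

*Proof.* The fields $\varphi$ are dense in $L^2(h)$. Completing the square, the infimum of (3.6) over $\varphi$ is
$$-\frac12\int_\Theta\Big\|\nabla\log\frac g{g_{\rm WF}}\Big\|^2_{I_\theta^{-1}}\,h\,d\theta .$$
As $\Theta$ is connected, this is zero exactly when $g/g_{\rm WF}$ is constant. ∎

In particular, the alternatives $h$ and $h\sqrt{|I|}$ are both improvable unless $|I_\theta|$ is constant, in which case all three estimators coincide. This is a statement about approximating SMML. It does not rank the three by predictive accuracy, which Grünwald et al. (1998) studied empirically.

## 4 Existence and necessity

Two matters remain: that our theorems describe an estimator which exists, and that the direction of the divergence in Theorem 3.8 is essential.

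### 4.1 Optimal codebooks

**Theorem 4.1.** *In a regular problem, a codebook of least cost exists for every $n$.*

*Proof.* Every codebook satisfies
$$\log\frac{r(x)}{m(x)}\ge-C\sum_iG(x_i),$$
and the right side is integrable. A one-point codebook has finite cost.

Take a minimising sequence. List each codebook in order of decreasing weight, padding with zero weights if necessary, so that $q_j\le1/j$. By compactness and a diagonal argument, all the $\theta_j$ and $q_j$ converge along a subsequence. The limiting weights sum to at most one.

For fixed $x$, the indices above $k$ contribute at most $\sup_\theta p_\theta(x)/k$ to the maximum defining $m(x)$. Hence $m(x)$ converges to the value given by the limiting family. By Fatou's lemma, the cost of that family is at most the infimum. In particular, its weights are not all zero. Deleting the zero weights leaves an optimal codebook. ∎

### 4.2 The direction of the divergence

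The rounding error in $\theta^*$ has variance of order $1/n$, which is also the order of the differences between penalised estimators. The centre of SMML at this order therefore depends on how discrepancy is measured.

**Theorem 4.2.** *If $\Delta_n(\tilde\theta)$ is replaced by $\mathbf E\,K(\theta^*,\tilde\theta)$, the limit (3.6) gains the term*
$$-\frac12\int_\Theta\varphi_aT_{abc}I^{bc}\,h\,d\theta,\qquad T_{abc}=\mathbf E_\theta[\ell_a\ell_b\ell_c].$$
*For an exponential family in its natural parameter, the unimprovable penalties are then the constant multiples of $h$.*

*Proof.* Expanding $p_{\theta'}$ about $\theta$ gives
$$\frac{\partial K(\theta',\theta)}{\partial\theta_a}=-\int p_{\theta'}\,\ell_a\,d\mu=-I_{ab}\delta_b-\tfrac12(\Gamma_{bc,a}+T_{abc})\delta_b\delta_c+O(\|\delta\|^3).$$
Use this in place of (3.10). The Hessian on the diagonal is again $I_\theta$, and the rest of the proof is unchanged.

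In the natural parameter, $T_{abc}=\partial_aI_{bc}$, so the new term cancels $\frac12\varphi\cdot\nabla\log|I|$. ∎

The Wallace–Freeman penalty thus belongs to the direction that arises in two-part coding, in which the stated value supplies the code.

## 5 Conclusions and future work

For regular problems, the Wallace–Freeman approximation can be derived from the definition of SMML. The optimal code works at scale $n^{-1/2}$ everywhere in the parameter space. Its expected length obeys the WF formula with the entropy-constrained constant $\kappa_d$, and its rounding error has the postulated moments. That error doubles the mean squared error of the estimate. In the sense of Theorem 3.8, the WF estimator is the centre about which SMML fluctuates.

The results have limits. Theorem 2.4 holds at each parameter value, whereas those of Section 3 are averages over the prior. We have not evaluated $\kappa_d$ for $d\ge2$, nor shown that a lattice attains it. Compactness and smoothness exclude priors with unbounded support, and models such as the binomial with its endpoints included.

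Finally, the dimension is fixed. Some restriction of this kind is needed, since SMML can be inconsistent when the number of parameters grows with the sample (Brand, 2019). How fast $d$ may grow before the approximation fails remains open.
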